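\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A note on small generators and the sign of $\zeta_k(1/2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaaler and Widmer proved that a number field $k$ of degree $d$ has a generator of height at most
$B(d)|\Delta_k|^{1/2d}$ if $k$ has a real embedding, or if GRH holds for the Galois closure of $k$.
We give short proofs of both results. Our proof of the second uses nothing about the distribution
of primes, and needs GRH only to ensure that $\zeta_k(1/2)\le 0$. It gives $B(d)=20/\pi$ in every degree.
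\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field of degree $d$ and discriminant $\Delta_k$, and write $H$ for the absolute
multiplicative Weil height. We are concerned with the least height of an element that generates $k$
over $\Q$. The subject begins with a question of Ruppert \cite[Question 2]{Rupp}.

\begin{question}[Ruppert, 1998]\label{ques}
Does every number field $k$ of degree $d$ have a generator of height at most $B|\Delta_k|^{1/2d}$,
where $B$ depends only on $d$?
\end{question}

Ruppert settled the cases of quadratic fields and of totally real fields of prime degree. The purpose
of this note is to give simple proofs of the two main results of Vaaler and Widmer \cite{VW}. The first
is unconditional.

\begin{theorem}\label{thm1}
Suppose that $k$ has a real embedding, and let $s$ be the number of its complex places. Then some
$\alpha\in k$ satisfies
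\begin{equation*}
k=\Q(\alpha)\quad\text{and}\quad H(\alpha)\le\Bigl(\frac2\pi\Bigr)^{s/d}|\Delta_k|^{1/2d}.
\end{equation*}
\end{theorem}

This theorem already has a short proof, by the classical construction of a Pisot number from
Minkowski's theorem (see \cite{Wid} and \cite[Lemma 3.1]{AVW}). In Section~\ref{sec3} a minimal choice
replaces the limiting argument and Northcott's theorem. We claim no more than that for
Theorem~\ref{thm1}. The substantial simplification concerns the second and deeper result.

\begin{theorem}\label{thm2}
Let $l$ be the Galois closure of $k/\Q$. Suppose that the Dedekind zeta-function $\zeta_l$ satisfies
the Generalized Riemann Hypothesis, or merely that it has no zero in the real interval $(\frac12,1)$.
Then some $\alpha\in k$ satisfies
\begin{equation*}
k=\Q(\alpha)\quad\text{and}\quad H(\alpha)\le\frac{20}{\pi}\,|\Delta_k|^{1/2d}.
\end{equation*}
\end{theorem}

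In \cite{VW} the full GRH for $\zeta_l$ is assumed, and the constant is an unspecified, effectively
computable function of $d$. The proof there finds a split prime near $|\Delta_k|^{1/2}$ by the
effective Chebotarev theorem of Lagarias and Odlyzko \cite{LO}, turns that prime into a generator, and
treats small discriminants by Hermite's theorem. Frei, Sofos and Widmer \cite[Corollary 1.7]{FSW}
showed that this method needs only a zero-free half-plane.

Bhargava and Vemulapalli \cite{BV} have recently answered Question~\ref{ques} affirmatively for all
fields, with a constant that may be ineffective. They reduce to certain CM fields and use Hecke's
formula to average Epstein zeta-functions over ideal lattices. They bound the average by means of
Siegel's theorem and the subconvexity theorem of Michel and Venkatesh. This yields an ideal lattice
without short vectors, in which they find a generator by Minkowski's second theorem and an argument
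that avoids hyperplanes.

Their paper is the closest to this note. The plan of passing from Hecke's formula to a lattice without
short vectors, and from there to a generator, appears in \cite[Sections 5--7]{BV}, which draws on work
of Khayutin \cite{Kha}. We add two observations. First, for Theorem~\ref{thm2} the average need not be
estimated, because its sign is known. (Using this sign goes back to Hecke's lower bound for class
numbers \cite{Lan}.) Second, once the lattice is divided by a shortest vector, the proof of
Theorem~\ref{thm1} applies to it almost unchanged, provided that we work at the embedding where that
vector is \emph{smallest}.

As a result we count neither primes nor zeros, and we need no bound for an $L$-function, no successive
minima, and no separate treatment of small discriminants. Beyond basic algebraic number theory we use
Minkowski's first theorem and Poisson summation. The Aramata--Brauer theorem is quoted once, only to
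transfer the hypothesis from $\zeta_l$ to $\zeta_k$.

\section{Preliminaries}

The letters $\sigma$ and $\tau$ denote embeddings of $k$ into $\C$. We regard $k$, through
$\alpha\mapsto(\sigma\alpha)_\sigma$, as a subring of the $d$-dimensional real algebra
\begin{equation*}
V=\{x=(x_\sigma)\in\C^d:\ x_{\bar\sigma}=\overline{x_\sigma}\ \text{for all $\sigma$}\},
\end{equation*}
and we put
\begin{equation*}
|x|^2=\sum_\sigma|x_\sigma|^2,\qquad \|x\|=\max_\sigma|x_\sigma|.
\end{equation*}
Volumes refer to the Euclidean norm $|x|$. Thus the measure is length at a real place and twice the
area at a complex place, and the set $\{\|x\|<1\}$ has volume $2^d(\pi/2)^s$.

An \emph{ideal lattice} is a set $L=u\fa$, where $\fa$ is a nonzero fractional ideal of $k$ and
$u\in V$ has positive real coordinates. By \cite[Chapter I, (5.2)]{Neu} it is a lattice in $V$ of
covolume
\begin{equation}\label{covol}
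|\Delta_k|^{1/2}\,\N(\fa)\prod_\sigma u_\sigma .
\end{equation}
We write $\lambda(L)$ for the least value of $\|x\|$ at a nonzero point $x$ of $L$. Minkowski's first
theorem states that a convex set, symmetric about $0$ and containing no nonzero point of a lattice, has
volume at most $2^d$ times the covolume of the lattice.

The height of $\alpha\in k$ is given by
$H(\alpha)^d=\N(O_k+\alpha O_k)^{-1}\prod_\sigma\max\{1,|\sigma\alpha|\}$, where $O_k$ is the ring of
integers. Hence
\begin{equation}\label{height}
H(\alpha)^d\le\N(\fa)^{-1}\prod_\sigma\max\{1,|\sigma\alpha|\}
\qquad\text{if $\fa$ contains $1$ and $\alpha$.}
\end{equation}
Finally, each embedding of $\Q(\alpha)$ has $[k:\Q(\alpha)]$ extensions to $k$. So for any one
embedding $\tau$ we have
\begin{equation}\label{prim}
k=\Q(\alpha)\qquad\text{if $\sigma\alpha\ne\tau\alpha$ for all $\sigma\ne\tau$.}
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

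Let $\tau$ be a real embedding, and let $S$ be the tube of all $x\in V$ with $|x_\sigma|<1$ for
$\sigma\ne\tau$. The part of $S$ where $|x_\tau|<R$ is bounded and has volume $2^d(\pi/2)^sR$. By
Minkowski's theorem $S$ contains nonzero points of $O_k$. Let $\alpha$ be one for which
$R=|\tau\alpha|$ is least. For this $R$ the part of $S$ just described contains no nonzero point of
$O_k$, and so
\begin{equation*}
R\le(2/\pi)^s|\Delta_k|^{1/2}.
\end{equation*}
The norm of $\alpha$ is a nonzero integer, so $|\tau\alpha|\ge1>|\sigma\alpha|$ for all
$\sigma\ne\tau$. Now \eqref{prim} gives $k=\Q(\alpha)$, and \eqref{height} gives $H(\alpha)^d\le R$.
\qed

\section{A strategy for totally complex fields}\label{sec4}

In this section and the next $k$ has no real embedding, so that $d=2s\ge2$. We repeat the preceding
argument in an arbitrary ideal lattice. To separate $\tau$ from $\bar\tau$ we let the tube run in the
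imaginary direction, as in the usual proof of Hermite's theorem \cite[Chapter III, \S2]{Neu}. Division
by a shortest vector is familiar from the reduction theory of ideals \cite{Sch}.

\begin{theorem}\label{thmgen}
Let $L$ be an ideal lattice of covolume $1$, and put $\lambda=\lambda(L)$. Then some $\alpha\in k$
satisfies
\begin{equation*}
k=\Q(\alpha)\quad\text{and}\quad H(\alpha)\le\frac{2}{\pi\lambda}\,|\Delta_k|^{1/2d}.
\end{equation*}
\end{theorem}

\begin{proof}
Write $L=u\fa$, and choose $\omega\in\fa$ with $\|u\omega\|=\lambda$. Replacing $\fa$ by
$\omega^{-1}\fa$ and $u_\sigma$ by $u_\sigma|\sigma\omega|$ only rotates each coordinate of $L$. We may
therefore assume that
\begin{equation*}
1\in\fa\quad\text{and}\quad u_\sigma\le\lambda\ \text{ for all $\sigma$.}
\end{equation*}
Choose $\tau$ so that $u_\tau$ is as small as possible, and let
\begin{equation*}
S=\{x\in V:\ |\re x_\tau|<\lambda,\ \text{ and }\ |x_\sigma|<\lambda\ \text{for $\sigma\ne\tau,\bar\tau$}\}.
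\end{equation*}
For $R\ge\lambda$, the part of $S$ where $|x_\tau|<R$ is bounded, convex and symmetric. Its coordinate
$x_\tau$ ranges over a region containing an open ellipse with semi-axes $\lambda$ and $R$, so its
volume is at least $2^d(\pi/2)^sR\lambda^{d-1}$.

By Minkowski's theorem $S$ contains nonzero points of $L$. Let $y=u\alpha$, with $\alpha\in\fa$, be one
for which $R=|y_\tau|$ is least. As $\|y\|\ge\lambda$, we have $R\ge\lambda$. The minimality of $R$ and
Minkowski's theorem then give
\begin{equation}\label{Rbound}
R\lambda^{d-1}\le(2/\pi)^s.
\end{equation}

Since $|\re y_\tau|<\lambda\le|y_\tau|$, the number $\tau\alpha=y_\tau/u_\tau$ is not real, and thus
$\bar\tau\alpha\ne\tau\alpha$. For $\sigma\ne\tau,\bar\tau$ the choice of $\tau$ gives
\begin{equation*}
|\sigma\alpha|<\lambda/u_\sigma\le\lambda/u_\tau\le|\tau\alpha|.
\end{equation*}
Hence $k=\Q(\alpha)$ by \eqref{prim}. Finally, \eqref{covol} shows that
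$\N(\fa)^{-1}=|\Delta_k|^{1/2}\prod_\sigma u_\sigma$. From \eqref{height} and the square of
\eqref{Rbound} we obtain
\begin{equation*}
\frac{H(\alpha)^d}{|\Delta_k|^{1/2}}\le\prod_\sigma\max\{u_\sigma,|y_\sigma|\}
\le R^2\lambda^{d-2}\le\Bigl(\frac{2}{\pi\lambda}\Bigr)^d. \qedhere
\end{equation*}
\end{proof}

\section{Application of Hecke's integral formula}

We need the identity by which Hecke \cite{Hec} continued $\zeta_k$ to the complex plane; see also
\cite[Chapter VII, \S5]{Neu}. Its derivation is short, and we include it.

For a lattice $L\subset V$ of covolume $1$, and for $t>0$ and $z>1$, put
\begin{equation*}
\theta_L(t)=\sum_{0\ne x\in L}e^{-\pi t^2|x|^2},\qquad
E(L,z)=\int_0^\infty\theta_L(t)\,t^{dz}\,\frac{dt}{t}.
\end{equation*}
Poisson summation gives $1+\theta_L(1/t)=t^d\bigl(1+\theta_{L^*}(t)\bigr)$, where $L^*$ is the dual
lattice. Applying this to the part of the integral with $t<1$, we find that
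\begin{equation}\label{epstein}
E(L,z)=\frac{1}{d\,z(z-1)}
+\int_1^\infty\bigl(\theta_L(t)\,t^{dz}+\theta_{L^*}(t)\,t^{d(1-z)}\bigr)\frac{dt}{t}.
\end{equation}
This integral converges locally uniformly in $L$ and in $z\in\C$, so \eqref{epstein} continues $E(L,z)$
analytically to all $z\ne0,1$.

Let $U$ be the group of all $u\in V$ with positive coordinates and $\prod_\sigma u_\sigma=1$, and let
$du$ be a Haar measure on $U$. By Dirichlet's theorem, the map
$\varepsilon\mapsto(|\sigma\varepsilon|)_\sigma$ from $O_k^\times$ to $U$ has a finite kernel, of order
$w$ say, and its image is discrete with a relatively compact fundamental domain $F$. Let
$\fa_1,\dots,\fa_h$ represent the ideal classes of $k$. For $u\in U$ the ideal lattice
\begin{equation*}
L_{j,u}=\bigl(|\Delta_k|^{1/2}\N(\fa_j)\bigr)^{-1/d}\,u\,\fa_j
\end{equation*}
has covolume $1$. Hecke's formula states that, for a constant $C>0$ and all $z\ne0,1$,
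\begin{equation}\label{hecke}
\sum_{j=1}^h\int_F E(L_{j,u},z)\,du
=C\,|\Delta_k|^{z/2}\bigl((2\pi)^{-z}\Gamma(z)\bigr)^s\zeta_k(z).
\end{equation}

By analytic continuation it suffices to verify this for real $z>1$, where all terms are positive. Group
the nonzero elements $\xi$ of $\fa_j$ into orbits under $O_k^\times$. Summing over one orbit turns
$\int_F$ into $w\int_U$. After we translate $u$ and rescale $t$, the orbit of $\xi$ contributes
\begin{equation*}
w\,|\Delta_k|^{z/2}\,\N(\xi\fa_j^{-1})^{-z}\int_U\int_0^\infty e^{-\pi|tu|^2}\,t^{dz}\,\frac{dt}{t}\,du.
\end{equation*}
In terms of the $s$ independent coordinates of $tu$, the double integral is a fixed positive multiple of
\begin{equation*}
\Bigl(2\int_0^\infty e^{-2\pi v^2}v^{2z}\,\frac{dv}{v}\Bigr)^s=\bigl((2\pi)^{-z}\Gamma(z)\bigr)^s.
\end{equation*}
As $j$ and the orbit vary, $\xi\fa_j^{-1}$ runs exactly once through the nonzero ideals of $O_k$. This
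proves \eqref{hecke}.

\begin{lemma}\label{lemsign}
If $\zeta_k(\frac12)\le0$, then some ideal lattice $L$ of covolume $1$ has $\lambda(L)>\frac1{10}$.
\end{lemma}

\begin{proof}
By \eqref{hecke} some $L=L_{j,u}$ satisfies $E(L,\frac12)\le0$. Put $\lambda=\lambda(L)$. Then $L$
contains two nonzero points $\pm x$ with $|x|^2\le d\lambda^2$, and so
$\theta_L(t)\ge2e^{-16\pi d\lambda^2}$ for $1\le t\le4$. The rest of the integral in \eqref{epstein} is
positive, whence
\begin{equation*}
0\ge-\frac4d+2e^{-16\pi d\lambda^2}\int_1^4t^{d/2}\,\frac{dt}{t}
=\frac4d\Bigl((2^d-1)\,e^{-16\pi d\lambda^2}-1\Bigr).
\end{equation*}
As $d\ge2$, it follows that $e^{16\pi d\lambda^2}\ge2^d-1\ge3^{d/2}$. Therefore
$\lambda^2\ge(\log3)/(32\pi)>1/100$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

By Theorem~\ref{thm1} we may suppose that $k$ is totally complex. The theorem of Aramata and Brauer
\cite{Ara,Bra} states that $\zeta_l/\zeta_k$ is entire whenever $l/k$ is a Galois extension of number
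fields. Hence $\zeta_k$, like $\zeta_l$, has no zero in $(\frac12,1)$. Now $\zeta_k(z)$ is real and
continuous on $[\frac12,1)$, and it tends to $-\infty$ as $z\to1^-$, because the pole at $1$ is simple
with positive residue. Thus $\zeta_k(\frac12)\le0$. Applying Theorem~\ref{thmgen} to the lattice given
by Lemma~\ref{lemsign} completes the proof. \qed

\medskip
We remark that any point $\beta\in[\frac12,1)$ with $\zeta_k(\beta)\le0$ will serve. Put
$q=1/(2-2\beta)\ge1$. In the proof of Lemma~\ref{lemsign} take $z=\beta$ and integrate over
$1\le t\le4q$. This gives
\begin{equation*}
q\,e^{16\pi d(q\lambda)^2}\ge(4q)^{d\beta}-1\ge q\,(2^d-1),
\end{equation*}
so that $q\lambda>\frac1{10}$. Hence $k$ has a generator $\alpha$ with
\begin{equation*}
H(\alpha)\le\frac{10}{\pi(1-\beta)}\,|\Delta_k|^{1/2d}.
\end{equation*}
As reported in \cite[Section 1]{BV2}, Cureton and Thorner have announced that no Dedekind zeta-function
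vanishes for $\re z>31/32$. Granting that result, which we use nowhere else, one may take $B=102$ in
Question~\ref{ques} for all number fields of all degrees.

\section{The example $\Q\bigl(\sqrt{-163}\bigr)$}

Let $k=\Q(\sqrt{-163})$ and $L=163^{-1/4}O_k$. This lattice has covolume $1$, and
$\lambda(L)=163^{-1/4}$. Theorem~\ref{thmgen} provides a generator of height at most
$(2/\pi)\sqrt{163}=8.12\ldots$. Its proof selects a nonzero $\alpha\in O_k$ of least modulus in the
strip $|\re\alpha|<1$, namely $\alpha=(\pm1\pm\sqrt{-163})/2$. The height of this element is
$\sqrt{41}=6.40\ldots$, which by \cite[Section 7]{VW} is the least height of any generator of $k$. The
construction thus finds an optimal generator without first locating the split prime $41$.

\begin{thebibliography}{99}

\bibitem{AVW} S.~Akhtari, J.~D.~Vaaler and M.~Widmer, \emph{Small integral generators of totally
complex number fields}, arXiv:2307.11849.

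\bibitem{Ara} H.~Aramata, \emph{\"Uber die Teilbarkeit der Dedekindschen Zetafunktionen},
Proc. Imp. Acad. Tokyo \textbf{9} (1933), 31--34.

\bibitem{BV} M.~Bhargava and S.~Vemulapalli, \emph{The existence of small defining polynomials for
number fields}, arXiv:2610.20600.

\bibitem{BV2} M.~Bhargava and S.~Vemulapalli, \emph{The existence of small defining polynomials for
number fields, II}, arXiv:2611.09031.

\bibitem{Bra} R.~Brauer, \emph{On the zeta-functions of algebraic number fields},
Amer. J. Math. \textbf{69} (1947), 243--250.

\bibitem{FSW} C.~Frei, E.~Sofos and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis
to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{Hec} E.~Hecke, \emph{\"Uber die Zetafunktion beliebiger algebraischer Zahlk\"orper},
Nachr. Ges. Wiss. G\"ottingen (1917), 77--89.

\bibitem{Kha} I.~Khayutin, \emph{Non-vanishing of class group $L$-functions for number fields with a
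small regulator}, arXiv:1901.06710.

\bibitem{LO} J.~C.~Lagarias and A.~M.~Odlyzko, \emph{Effective versions of the Chebotarev density
theorem}, Algebraic Number Fields (Durham, 1975), Academic Press, London, 1977, 409--464.

\bibitem{Lan} E.~Landau, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper},
Nachr. Ges. Wiss. G\"ottingen (1918), 285--295.

\bibitem{Neu} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{Rupp} W.~M.~Ruppert, \emph{Small generators of number fields},
Manuscripta Math. \textbf{96} (1998), 17--22.

\bibitem{Sch} R.~Schoof, \emph{Computing Arakelov class groups}, arXiv:0801.3835.

\bibitem{VW} J.~D.~Vaaler and M.~Widmer, \emph{A note on generators of number fields},
Contemp. Math. \textbf{587}, Amer. Math. Soc., Providence, RI, 2013, 201--211; arXiv:1203.4976.

\bibitem{Wid} M.~Widmer, \emph{Small generators of function fields}, arXiv:1204.4158.

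\end{thebibliography}

\end{document}
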